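\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbf{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\be}{\mathbf{e}}

\begin{document}

\title{A Short Proof of Submodular Concentration\\
for Dependent Rounding in Matroid Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chekuri, Vondr\'ak and Zenklusen proved a dimension-free lower-tail bound for
monotone submodular functions under randomized swap rounding. We give a short
proof from first principles. Let $F$ be the multilinear extension, let $x$ be
the current fractional point, and define $y$ by
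$(1-\delta)^{y_i}=1-\delta x_i$. Bernoulli's inequality shows that
$(1-\delta)^{F(y)}$ is a supermartingale, and Markov's inequality then gives
the theorem. We obtain the improved constant of Harvey and Olver without
using the concentration theorem for independent variables on which their proof
rests. That theorem, and the bound for pipage rounding, come out of the same
calculation.
\end{abstract}

\section{Introduction}

Many approximation algorithms compute a fractional point in a matroid polytope
and then round it randomly to an independent set. The matroid constraint must
hold exactly, so the coordinates cannot be rounded independently. If there is
a single objective, it is often enough to preserve its value in expectation.
If there are several, one wants to take a union bound, and this calls for tail
estimates. This paper concerns the basic estimate of this kind for monotone
submodular functions.

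\medskip\noindent{\bf Background:}
Pipage rounding \cite{AS04,S01} modifies two coordinates at a time. Calinescu
et al.~\cite{CCPV11} extended it to matroids and showed that it turns a point
$x$ into a set $R$ with $\E[f(R)]\ge F(x)$, where $F$ is the multilinear
extension of the submodular function $f$. Chekuri, Vondr\'ak and Zenklusen
introduced randomized swap rounding. Their main result
\cite[Theorem~1.4]{CVZ09} is that, for monotone $f$ with marginal values in
$[0,1]$, it also satisfies
\[
 \Pr[f(R)\le(1-\delta)F(x)]\le e^{-F(x)\delta^2/8}.
\]
They estimate the variance of each swap and charge these variances to $F(x)$
by two nested inductions, which follow the order in which the algorithm merges
bases.

The simplest earlier proof that we know of is due to Harvey and Olver
\cite[Section~3.3]{HO14}. It covers pipage rounding as well, and it replaces
$8$ by $2$. It has two parts. First, the exponential moment
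$\E[e^{-\lambda f(\hat x)}]$ of the \emph{independent} rounding $\hat x$ is
shown to be concave in $x$ along the directions $\be_i-\be_j$. This reduces
the problem to the independent case. Second, that moment is bounded by
quoting the Chernoff bound for submodular functions of independent variables.
The second part is where the dimension-free estimate comes from, and it is a
theorem in its own right. It is proved by an induction using the FKG inequality
\cite[Appendix~C]{CVZ09}, or by the entropy method \cite{BLM00,V10}. The
bound of Duppala et al.~\cite{DLLSV25} for negatively associated variables is
also a reduction to the independent case.

\subsection{Our work}

We prove the theorem of \cite{CVZ09} directly, with the constant of
\cite{HO14}.

\begin{theorem}\label{thm:main}
Let $f:2^N\to\RR_+$ be monotone and submodular, with marginal values in
$[0,1]$ and multilinear extension $F$.\footnote{Non-negativity is implicit in
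\cite[Theorem~1.4]{CVZ09} and explicit in \cite{HO14}. It cannot be dropped,
since subtracting a constant from $f$ lowers $\mu_0$ without reducing the
fluctuations of $f(R)$.} Let $\cM$ be a matroid on $N$, let $R$ be the output
of randomized swap rounding started at $x\in P(\cM)$, and put $\mu_0=F(x)$.
Then $\E[f(R)]\ge\mu_0$, and for every $\delta>0$,
\[
 \Pr[f(R)\le(1-\delta)\mu_0]\le e^{-\mu_0\delta^2/2}.
\]
\end{theorem}

The new ingredient is a change of variables. We follow the potential
\[
 \Phi(x)=(1-\delta)^{F(y)},\qquad\text{where}\quad
 (1-\delta)^{y_i}=1-\delta x_i\quad\text{for all }i\in N.
\]
One line of inequalities, display (\ref{eq:step}) below, shows that $\Phi$
does not increase in expectation. Its initial value is bounded using only
$1-t\le e^{-t}$ and $F(cx)\ge cF(x)$. Thus the second part of the Harvey--Olver
proof is no longer needed, and neither is the variance accounting of
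\cite{CVZ09}. The only probabilistic inequality that we use is Markov's.

Several of the ideas around this potential come from earlier work. The plan of
following a pessimistic estimator through the swaps is that of Harvey and
Olver. For $f(S)=|S|$, the potential is the classical estimator
$\prod_i(1-\delta x_i)$ of Raghavan \cite{R88}. The two properties of $F$ that
we use are standard \cite{CCPV11,CVZ09}, and we reprove them. Dughmi,
Roughgarden and Yan \cite{DRY11} composed $F$ with a different coordinatewise
map, $1-e^{-x_i}$, to obtain concavity for sums of matroid rank functions.
Finally, the device of linearizing two exponential factors and dropping the
cross term also appears in the analysis of a contention resolution scheme by
Adamczyk et al.~\cite{AAMPZ26}, with a different potential.

\medskip\noindent{\bf Organization:}
Section~\ref{sec:prelims} fixes notation, and Section~\ref{sec:swap} recalls
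the algorithm. Theorem~\ref{thm:main} is proved in Section~\ref{sec:tail}.
Section~\ref{sec:more}, which is not needed for the theorem, derives the other
probabilistic results of \cite{CVZ09} from the same argument.

\section{Preliminaries}\label{sec:prelims}

\paragraph{Matroid polytopes.}
For a matroid $\cM=(N,\cI)$, the polytopes $P(\cM)$ and $B(\cM)$ are the
convex hulls of the vectors $\one_S$, with $S$ ranging over the independent
sets and over the bases respectively. We abbreviate $S\cup\{i\}$,
$S\setminus\{i\}$ and $\one_{\{i\}}$ to $S+i$, $S-i$ and $\be_i$. We assume
$|N|\ge2$, adding an unused element if necessary.

\paragraph{Swaps.}
Let $z,z'\in[0,1]^N$ and $i\ne j$. We call $z\to z'$ a \emph{swap on $i,j$} if
$z$ and $z'$ agree in all other coordinates and
\[
 (z'_i-z_i)(z'_j-z_j)\le0.
\]
We do not require $z_i+z_j$ to be preserved. Hence a swap remains a swap when
an increasing function is applied to every coordinate.

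\paragraph{Submodular functions.}
A function $f:2^N\to\RR$ is submodular if each marginal value $f(S+i)-f(S-i)$
is non-increasing in $S$, and monotone if all marginal values are non-negative.
For $z\in[0,1]^N$, let $\hat z$ contain each element $i$ independently with
probability $z_i$. The multilinear extension $F(z)=\E[f(\hat z)]$ is affine in
each coordinate, with partial derivatives
\[
 F_i(z)=\E[f(\hat z+i)-f(\hat z-i)].
\]
For $f$ as in Theorem~\ref{thm:main}, $F_i$ therefore takes values in $[0,1]$
and is non-increasing in every coordinate. We need two consequences. First,
for a swap $z\to z'$ on $i,j$,
\begin{equation}\label{eq:swap}
 F(z')-F(z)\ \ge\ (z'_i-z_i)F_i(z)+(z'_j-z_j)F_j(z).
\end{equation}
Indeed, by symmetry we may write $z'=z+s\be_i-t\be_j$ with $s,t\ge0$. The
left-hand side equals $sF_i(z)-tF_j(z+s\be_i)$, and
$F_j(z+s\be_i)\le F_j(z)$. Second,
\begin{equation}\label{eq:ray}
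 F(cz)\ \ge\ cF(z)\qquad\text{for }c\in[0,1].
\end{equation}
Indeed, $c\mapsto F(cz)$ is non-negative at $0$, and it is concave because its
derivative $\sum_iz_iF_i(cz)$ is non-increasing.

\section{Randomized swap rounding}\label{sec:swap}

The algorithm of \cite{CVZ09} stores a point of $B(\cM)$ as a convex
combination $\sum_\ell\beta_\ell\one_{B_\ell}$ of bases with positive
coefficients. It repeats the following until only one base is left.
\begin{itemize}
\item If $B_1=B_2$, combine the first two terms into one.
\item Otherwise, choose $i\in B_1\setminus B_2$ and $j\in B_2\setminus B_1$
such that $B_1-i+j$ and $B_2-j+i$ are bases. (Such a pair exists for any two
distinct bases, by the symmetric exchange property \cite{B69}.) With
probability $\beta_1/(\beta_1+\beta_2)$, replace $B_2$ by $B_2-j+i$. With the
remaining probability, replace $B_1$ by $B_1-i+j$.
\end{itemize}
An exchange moves the stored point by $\beta_2(\be_i-\be_j)$ in the first case
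and by $-\beta_1(\be_i-\be_j)$ in the second, so the expected move is zero. It
also lowers $|B_1\setminus B_2|$ by one, so the number of exchanges is bounded.

To round a point of $P(\cM)$, the independent sets in its decomposition are
padded with dummy elements to size $d$, the rank of $\cM$. They become bases
of the matroid $\{S: S\cap N\in\cI,\ |S|\le d\}$. The algorithm is run in this
matroid, and the dummies are then discarded. Seen on $N$ alone, an exchange
may now move fewer than two coordinates, but it is still a swap with expected
move zero.

In both cases, the algorithm is a \emph{swap process}. By this we mean a
random sequence in $[0,1]^N$ that leads in a bounded number of steps from a
fixed point to an integral point $\one_R$, and that has the following property.
\begin{quote}
Conditioned on the history before a step $x\to x'$, there are $i\neq j$ such
that the step is a swap on $i,j$, and $\E[x']=x$.
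\end{quote}
By appending idle steps, we may take the number of steps to be fixed. We use
nothing else about the algorithm or the matroid.

\section{Lower-tail estimate for submodular functions}\label{sec:tail}

We prove Theorem~\ref{thm:main} for an arbitrary swap process.

\paragraph{Notation.}
Fix $\delta\in(0,1)$ and write $1-\delta=e^{-\lambda}$, so that
$\lambda\ge\delta$. For $x\in[0,1]^N$, define $y=y(x)$ and $\Phi(x)$ by
\[
 e^{-\lambda y_i}=1-\delta x_i\quad(i\in N),\qquad\qquad
 \Phi(x)=e^{-\lambda F(y)}.
\]
The map $x_i\mapsto y_i$ is increasing and fixes $0$ and $1$. In particular,
$y\in[0,1]^N$ and $\Phi(\one_R)=e^{-\lambda f(R)}$.

\paragraph{Proof overview.}
The obvious potential $e^{-\lambda F(x)}$ can increase in expectation, because
the exponential is convex. In the new variables, each $e^{-\lambda y_i}$ is a
martingale. By (\ref{eq:swap}), the change in $\Phi$ is controlled by powers of
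two of these martingales. The exponents are marginal values and lie in
$[0,1]$, so these powers are concave.

\begin{lemma}\label{lem:step}
Conditioned on the history, each step $x\to x'$ of a swap process satisfies
$\E[\Phi(x')]\le\Phi(x)$.
\end{lemma}

\begin{proof}
Let the step be a swap on $i,j$, and put $y=y(x)$ and $y'=y(x')$. Then
$y\to y'$ is also a swap on $i,j$. The numbers $a=F_i(y)$ and $b=F_j(y)$ lie
in $[0,1]$ and are fixed by the history. Define $u,v>-1$ by
\[
 1+u=e^{-\lambda(y'_i-y_i)}=\frac{1-\delta x'_i}{1-\delta x_i},\qquad
 1+v=e^{-\lambda(y'_j-y_j)}=\frac{1-\delta x'_j}{1-\delta x_j}.
\]
Since $\E[x']=x$, we have $\E[u]=\E[v]=0$. Since the step is a swap, $uv\le0$.
By (\ref{eq:swap}) for $y\to y'$, followed by Bernoulli's inequality,
\begin{equation}\label{eq:step}
 \frac{\Phi(x')}{\Phi(x)}\ \le\ (1+u)^a(1+v)^b\ \le\ (1+au)(1+bv)
 \ \le\ 1+au+bv.
\end{equation}
The right-hand side has expectation $1$.
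\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Taking expectations in (\ref{eq:swap}) shows that no step decreases $F$ in
expectation. Hence $\E[f(R)]\ge\mu_0$.

Now let $\delta\in(0,1)$, let $x$ be the starting point, and put $y=y(x)$.
From $e^{-\lambda y_i}=1-\delta x_i\le e^{-\delta x_i}$ we get
$y\ge\frac\delta\lambda x$. Monotonicity and (\ref{eq:ray}) give
$F(y)\ge F(\frac\delta\lambda x)\ge\frac\delta\lambda\mu_0$. Applying
Lemma~\ref{lem:step} to every step, we obtain
\begin{equation}\label{eq:moment}
 \E[e^{-\lambda f(R)}]\ \le\ \Phi(x)\ \le\ e^{-\delta\mu_0}.
\end{equation}
By Markov's inequality,
\[
 \Pr[f(R)\le(1-\delta)\mu_0]\ \le\ e^{\lambda(1-\delta)\mu_0-\delta\mu_0}
 \ \le\ e^{-\mu_0\delta^2/2},
\]
because
$\delta-\lambda(1-\delta)=\delta+(1-\delta)\ln(1-\delta)
=\sum_{k\ge2}\frac{\delta^k}{k(k-1)}\ge\delta^2/2$.

The case $\delta=1$ follows by letting $\delta\uparrow1$. For $\delta>1$,
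either $\mu_0=0$ and the bound equals $1$, or the event is empty because
$f\ge0$.
\end{proof}

\section{Other rounding procedures and further bounds}\label{sec:more}

\paragraph{Pipage rounding and independent rounding.}
Randomized pipage rounding \cite[Appendix~A]{CVZ09} consists of mean-zero
moves in directions $\be_i-\be_j$ or $\be_i$. Independent rounding, carried
out one coordinate at a time, consists of mean-zero moves in directions
$\be_i$. Both are swap processes, so Section~\ref{sec:tail} proves
Theorem~\ref{thm:main} for them too. By (\ref{eq:moment}), the tail bound also
holds with any $\mu\in[0,\mu_0]$ in place of $\mu_0$.

\paragraph{Upper tails.}
When (\ref{eq:swap}) holds with equality, we may reverse the sign of $\delta$.
This gives the upper tails in \cite[Corollary~1.2 and Theorem~1.3]{CVZ09}.

\begin{proposition}
Let $f$ be as in Theorem~\ref{thm:main}, and let $R$ be the output of a swap
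process started at $x$. Suppose that $f$ is linear, or that every step moves
at most one coordinate. Then for all $\mu\ge F(x)$ and $\delta>0$,
\[
 \Pr[f(R)\ge(1+\delta)\mu]\le
 \left(\frac{e^\delta}{(1+\delta)^{1+\delta}}\right)^{\mu}.
\]
\end{proposition}

\begin{proof}
This time put $e^\lambda=1+\delta$, $e^{\lambda y_i}=1+\delta x_i$ and
$\Phi(x)=e^{\lambda F(y)}$. In the proof of Lemma~\ref{lem:step}, replace
$\lambda,\delta$ by $-\lambda,-\delta$. Under either hypothesis,
(\ref{eq:swap}) is an equality at every step, and hence so is the first
inequality in (\ref{eq:step}). The rest of that proof is unchanged, so
$\E[e^{\lambda f(R)}]\le\Phi(x)$. We now have $\lambda\le\delta$ and
$x\ge\frac\lambda\delta y$. Thus $F(x)\ge\frac\lambda\delta F(y)$ by
monotonicity and (\ref{eq:ray}), which gives $\Phi(x)\le e^{\delta\mu}$. By
Markov's inequality, the probability is at most
$e^{\delta\mu-\lambda(1+\delta)\mu}$, as claimed.
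\end{proof}

\paragraph{Negative correlation.}
The proof of (\ref{eq:swap}) uses only submodularity, so a swap process
satisfies $\E[g(R)]\ge\E[g(\hat x)]$ for every submodular $g$. It is known
that this property implies negative correlation (see \cite{QS22}). For
$T\subseteq N$, take $-g(S)$ to be the indicator of $T\subseteq S$, or the
indicator of $T\cap S=\emptyset$. Both choices of $g$ are submodular, and so
\[
 \Pr[T\subseteq R]\le\prod_{i\in T}x_i,\qquad
 \Pr[T\cap R=\emptyset]\le\prod_{i\in T}(1-x_i).
\]
Together with $\E[\one_R]=x$, this is \cite[Theorem~1.1]{CVZ09}.

\end{document}
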